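\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sp}{Sp}
\newcommand*{\clos}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Spectral sets beyond the numerical range: shorter proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crouzeix and Greenbaum [{\em Spectral sets: numerical range and beyond}, SIAM
J.~Matrix Anal.~Appl., 40 (2019)] gave a general criterion for a plane region to be
a $K$-spectral set. They deduced the constant $1+\sqrt2$ for annular regions and
$3+2\sqrt3$ for a convex region with a disk removed. We prove the criterion with no
study of boundary values, and without its hypothesis on rational approximation. We
then obtain the two applications, with the best known constants $2$ and $4$, by
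expanding one square and taking an infimum. This shortens the argument of Lorist and
Schwenninger.
\end{abstract}

\paragraph{Mathematics subject classification:} 47A25; 47A30

\noindent{\bf Keywords:} spectral set, numerical range, double layer potential

\section{Introduction}
Throughout, $A$ is a bounded operator on a complex Hilbert space $H\neq\{0\}$, with
spectrum $\Sp(A)$, numerical range $W(A)$ and numerical radius $w(A)$. The inner
product is linear in its first variable, and $\Re A=(A+A^*)/2$. A compact set
$X\supset\Sp(A)$ is called $K$-spectral for $A$ when $\|f(A)\|\leq K\max_X|f|$ for
every rational function $f$ with no pole in $X$.

We work in the setting of Crouzeix and Greenbaum \cite{cg}. The set $\Omega\subset\C$
is bounded and open, possibly disconnected, and contains $\Sp(A)$. Its boundary
consists of finitely many closed rectifiable curves $\sigma=\sigma(s)$, parametrized
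by arc length, whose total winding number is $1$ in $\Omega$ and $0$ outside
$\clos\Omega$. We write $\nu=\sigma'/i$ for the outward normal, and $\B$ for the set
of rational functions with $|f|\leq1$ in $\Omega$. The double layer kernel, whose use
in this subject goes back to \cite{dd}, is
\[
\mu(\sigma,A)=\frac1\pi\Re\big(\nu\,(\sigma I-A)^{-1}\big).
\]
For $f\in\B$ and $z\in\Omega$ we put
\[
S(f,A)=\int_{\partial\Omega}f(\sigma)\mu(\sigma,A)\,ds,\qquad
g_f(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{\clos{f(\sigma)}}{\sigma-z}\,d\sigma .
\]
The function $g_f$ is holomorphic in $\Omega$, and the holomorphic functional calculus
gives $g_f(A)=\frac1{2\pi i}\int_{\partial\Omega}\clos{f(\sigma)}(\sigma I-A)^{-1}d\sigma$.
With $L=\frac1{2\pi}\int_{\partial\Omega}\|(\sigma I-A)^{-1}\|\,ds$, the Cauchy formula
therefore yields
\begin{equation}\label{basic}
S(f,A)=f(A)+g_f(A)^*,\qquad S(1,A)=2I,\qquad \|f(A)\|\leq L,\qquad\|g_f(A)\|\leq L .
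\end{equation}
We need only one further property of $g_f$.

\begin{lemma}\label{lem}
For $f\in\B$, the function $g_f$ is a uniform limit in $\Omega$ of rational functions
with no pole in $\clos\Omega$.
\end{lemma}

The next statement is the main theorem of \cite{cg} (Theorem 2 there). In that paper it
carries the additional hypothesis that every function continuous in $\clos\Omega$ and
holomorphic in $\Omega$ is a uniform limit of rational functions.

\begin{theorem}\label{main}
Suppose that to each $f\in\B$ corresponds a number $\gamma(f)\in\C$ with
$\|S(f,A)+\gamma(f)I\|\leq2c_2$, where $c_2$ is a constant. Let
$c_1=\sup_{f\in\B}\sup_\Omega|g_f|$ and $\hat\gamma=\sup_{f\in\B}|\gamma(f)|$. Then
$\clos\Omega$ is $K$-spectral for $A$, with
\[
K=c_2+\sqrt{c_2^2+c_1+\hat\gamma}.
\]
\end{theorem}

In the examples, the kernel becomes positive after a scalar shift, a device taken from
\cite{cgl}. There is then no need to estimate $c_1$.

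\begin{theorem}\label{pos}
Suppose that $\mu(\sigma(s),A)\geq\lambda(s)I$ for almost every $s$, where $\lambda$ is
real and integrable, and let $\rho=2-\int_{\partial\Omega}\lambda\,ds$. Then
$\clos\Omega$ is $K$-spectral for $A$, with
\[
K=\max\big(\rho,\,1+\sqrt{\rho/2}\,\big)\leq\max(\rho,2).
\]
\end{theorem}

Theorem \ref{main} extends the bound $1+\sqrt2$ of Crouzeix and Palencia \cite{cp} for
the numerical range. Most of its proof in \cite{cg} is spent on defining boundary values
for $g_f$ and checking their continuity, first along $\partial\Omega$ and then from
inside; the approximation hypothesis is invoked afterwards. Lemma \ref{lem} replaces all
of these steps by one formula, which writes $g_f$ as a superposition of poles outside
$\clos\Omega$. This use of the Cauchy--Pompeiu formula is classical in rational
approximation \cite[Chapter II]{gam}. The remaining algebraic step is due to Ransford
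and Schwenninger \cite{rs}; we only drop one factor from their identity.

Theorem \ref{pos} is also known. The sharp bound $2$ for the numerical range was proved
in 2026 by Jin \cite{jin} and by Lorist and Schwenninger \cite{ls}, and Theorem
\ref{pos} is the form that \cite[Remark 2(ii)]{ls} takes in \cite[Theorem 1]{cg26}.
The proof in \cite{ls,cg26} makes $f(A)$ attain its norm, by an ultrapower if necessary.
It derives a recurrence for certain numbers $m_n$, which involves the norm of a defect
vector, sums this recurrence to bound $m_1$ from below, and compares the result with a
separate estimate of the defect. We owe to \cite{ls} the use of all the powers $f^n$, the
numbers $m_n$ and the defect vector. What we add is that a single square bounds $m_n$
from below by a {\em convex combination} of $m_1$ and $m_{n+1}$, plus a fixed positive
amount if the theorem fails. This is impossible when $m_n$ is close to its infimum, so
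there is nothing to iterate or to sum.

Sections 2 and 3 prove Lemma \ref{lem} and Theorem \ref{main}. Section 4, which is
independent of them, proves Theorem \ref{pos}. Section 5 collects the lower bounds for
the kernel, and sections 6 and 7 apply them to the regions considered in \cite{cg}.

\section{Proof of Lemma \ref{lem}}
Multiplying $\bar f$ by a cutoff function, we get a smooth function $\varphi$ with compact
support which equals $\bar f$ on $\clos\Omega$. Let $da$ denote area measure and
$\psi=\pi^{-1}\partial\varphi/\partial\bar\zeta$. The Cauchy--Pompeiu formula reads
\[
\varphi(\sigma)=\int_\C\frac{\psi(\zeta)}{\sigma-\zeta}\,da(\zeta).
\]
We insert this in the definition of $g_f(z)$, for $z\in\Omega$. The integral
$\frac1{2\pi i}\int_{\partial\Omega}\frac{d\sigma}{(\sigma-\zeta)(\sigma-z)}$ equals $0$
if $\zeta\in\Omega$ and $(z-\zeta)^{-1}$ if $\zeta\notin\clos\Omega$, and $\partial\Omega$
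has area zero. Hence, by Fubini's theorem,
\[
g_f(z)=\int_{\C\setminus\clos\Omega}\frac{\psi(\zeta)}{z-\zeta}\,da(\zeta).
\]
The area of the collar $\{\zeta:0<\operatorname{dist}(\zeta,\clos\Omega)<\varepsilon\}$
tends to $0$ with $\varepsilon$. So does its contribution to the integral, uniformly in
$z$, because $\int_E|z-\zeta|^{-1}da\leq2\pi t+a(E)/t$ for every Borel set $E$ and every
$t>0$. The rest of the integral is a uniform limit in $\clos\Omega$ of Riemann sums, and
these are rational functions of $z$ with poles outside $\clos\Omega$.\qed

\section{Proof of Theorem \ref{main}}
Let $K_0=\sup_{f\in\B}\|f(A)\|$, so that $1\leq K_0\leq L$. Given $f\in\B$, set $T=f(A)$,
$F=S(f,A)+\gamma(f)I$ and $h=g_f+\clos{\gamma(f)}$. By \eqref{basic} we have
$T^*=F^*-h(A)$, and thus
\[
TT^*T=TF^*T-(f^2h)(A).
\]
By Lemma \ref{lem}, $f^2h$ is a uniform limit in $\Omega$ of bounded rational functions,
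so $\|(f^2h)(A)\|\leq K_0(c_1+\hat\gamma)$. Since $\|TT^*T\|=\|T\|^3$, the supremum over
$f$ gives
\[
K_0^3\leq2c_2K_0^2+(c_1+\hat\gamma)K_0,
\]
that is, $K_0\leq c_2+\sqrt{c_2^2+c_1+\hat\gamma}$.\qed
\medskip

\noindent{\bf Remark.} {\it Whatever the values of $c_1$ and $\hat\gamma$, one also has
$K_0\leq2c_2+1$, and this does not use Lemma \ref{lem}. Indeed, $T$ commutes with
$F^*-T^*=h(A)$, so $T^*T=F^*T-TF^*+TT^*$ and
\[
(TT^*)^2=TF^*TT^*-T^2F^*T^*+T^2T^{*2}.
\]
As $f^2\in\B$, we have $\|T^2\|\leq K_0$. Therefore $K_0^4\leq2c_2K_0^3+2c_2K_0^2+K_0^2$,
or $K_0^2-1\leq2c_2(K_0+1)$.}

\section{Proof of Theorem \ref{pos}}
The kernel $N=\mu(\sigma,A)-\lambda I$ is positive semidefinite and
$\int_{\partial\Omega}N\,ds=\rho I$; in particular $\rho\geq0$. For continuous functions
$u,v:\partial\Omega\to H$ we set
\[
[u,v]=\Re\int_{\partial\Omega}\langle Nu,v\rangle\,ds .
\]
This real bilinear form is symmetric and positive semidefinite, and
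$[\varphi y,\varphi y]\leq\rho\|y\|^2$ for a vector $y\in H$ and a scalar function
$|\varphi|\leq1$.

Fix $f\in\B$ and put $T=f(A)$, $\kappa=\|T\|$, $\tau=\kappa-1$. Suppose that $\kappa>K$.
Then $\tau>0$, $\rho<\kappa$ and $\rho<2\tau^2$. Applying \eqref{basic} to $f^n$, we find
$\|T^n\|\leq L$ and
\begin{equation}\label{mom}
\int_{\partial\Omega}f^nN\,ds=T^n+E_n^*,\qquad\text{where}\quad
E_n=g_{f^n}(A)-\Big(\int_{\partial\Omega}\bar f^{\,n}\lambda\,ds\Big)I .
\end{equation}
The operators $E_n$ are uniformly bounded and commute with $T$.

Given $\varepsilon>0$, choose a unit vector $x$ with
$\|T^*Tx-\kappa^2x\|\leq\varepsilon/L^2$, and let
\[
x_n=T^{*n}x,\qquad m_n=\Re\langle T^nE_nx,x\rangle,\qquad m=\inf_{n\geq1}m_n>-\infty .
\]
For all $n\geq0$, formula \eqref{mom} and the commutation give
\begin{align}
[f^nx_n,\,x]&=\|x_n\|^2+m_n,\label{one}\\
[f^nx_n,\,\bar f\,Tx]&=\Re\langle T^nx_n,T^*Tx\rangle+m_{n+1}
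\geq\kappa^2\|x_n\|^2+m_{n+1}-\varepsilon.\label{two}
\end{align}
Now take $n\geq1$, $u=f^nx_n$ and $v=x-\kappa^{-1}\bar f\,Tx$. Then
\begin{align*}
[u,u]&\leq2\tau^2\|x_n\|^2,\\
[u,v]&\leq-\tau\|x_n\|^2+m_n-m_{n+1}/\kappa+\varepsilon,\\
[v,v]&\leq2\,(\rho-\kappa-m_1/\kappa+\varepsilon).
\end{align*}
The first line uses $\rho<2\tau^2$, the second uses \eqref{one} and \eqref{two}, and the
third uses $\|Tx\|\leq\kappa$ and the case $n=0$ of \eqref{two}. In the square of
$u+\tau v$ the terms $\|x_n\|^2$ cancel, and we are left with
\[
0\leq\frac1{2\tau}\,[u+\tau v,\,u+\tau v]
\leq m_n-\frac{m_{n+1}+\tau m_1}{1+\tau}-\tau(\kappa-\rho)+\kappa\varepsilon .
\]
The fraction on the right is at least $m$. Taking the infimum over $n$, we get
$\tau(\kappa-\rho)\leq\kappa\varepsilon$, which is false for small $\varepsilon$.\qed

\section{Lower bounds for $\mu(\sigma,A)$}
The four bounds below are those of \cite[Section 4]{cg}. We include a common proof.

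\begin{lemma}\label{ker}
Let $\sigma$ be a point of $\partial\Omega$ with outward normal $\nu$, and let
$\omega\in\C$, $r>0$.
\begin{enumerate}
\item[\rm(a)] If $\Re\big(\bar\nu(\sigma-z)\big)\geq0$ for all $z\in W(A)$, then
$\mu(\sigma,A)\geq0$.
\item[\rm(b)] If $\sigma=\omega+r\nu$ and $\|A-\omega I\|\leq r$, then
$\mu(\sigma,A)\geq\frac1{2\pi r}I$.
\item[\rm(c)] If $\sigma=\omega-r\nu$ and $\|(A-\omega I)^{-1}\|\leq1/r$, then
$\mu(\sigma,A)\geq-\frac1{2\pi r}I$.
\item[\rm(d)] If $\sigma=\omega-r\nu$ and $w\big((A-\omega I)^{-1}\big)\leq1/r$, then
$\mu(\sigma,A)\geq-\frac1{\pi r}I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an invertible operator $Y$ we have
\[
Y^*(\Re Y^{-1})Y=\Re Y,\qquad Y^*(2\Re Y^{-1}-I)Y=I-(I-Y)^*(I-Y).
\]
Thus $\Re Y\geq0$ implies $\Re Y^{-1}\geq0$, and $\|I-Y\|\leq1$ implies
$\Re Y^{-1}\geq\frac12I$. For (a) and (b), apply these two implications to
$Y=(\sigma I-A)/(r\nu)$, which satisfies $\Re Y^{-1}=\pi r\mu(\sigma,A)$. For (d) and
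(c), apply them to $Y=I+r\nu(A-\omega I)^{-1}=(A-\sigma I)(A-\omega I)^{-1}$, which
satisfies $\Re Y^{-1}=I+\pi r\mu(\sigma,A)$.
\end{proof}

In the examples we may enlarge the sets slightly. Indeed, a rational function with no pole
in a compact set $X\supset\Sp(A)$ is continuous near $X$, so $X$ is $K$-spectral as soon
as each of its neighborhoods contains a $K$-spectral set.
\medskip

\noindent{\bf Remark.} {\it For an open convex polygon $\Omega\supset\clos{W(A)}$, part
{\rm(a)} allows $\lambda=0$ and $\rho=2$. So Theorem \ref{pos} contains the theorem of
\cite{jin,ls} that $\clos{W(A)}$ is $2$-spectral.}

\section{Example 1: annular regions}
\begin{theorem}\label{ann}
Let $r_1,r_2>0$. If $\|A-\omega_1I\|\leq r_1$ and $\|(A-\omega_2I)^{-1}\|\leq1/r_2$, then
\[
X=\{z\in\C:\ |z-\omega_1|\leq r_1,\ |z-\omega_2|\geq r_2\}
\]
is $2$-spectral for $A$.
\end{theorem}
\begin{proof}
The hypotheses imply $\Sp(A)\subset X$. After increasing $r_1$ and decreasing $r_2$ by
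arbitrarily small amounts, we may assume that the two circles are neither equal nor
tangent, and that the interior $\Omega$ of $X$ contains $\Sp(A)$. By Lemma
\ref{ker}\,(b) and (c), we can take $\lambda=\frac1{2\pi r_1}$ on the first circle and
$\lambda=-\frac1{2\pi r_2}$ on the second. Then $\rho=2-(\theta_1-\theta_2)/(2\pi)$, where
$\theta_j$ is the length of
\[
\Theta_j=\{\xi\in\C:\ |\xi|=1,\ \omega_j+r_j\xi\in X\}.
\]
If $\xi\in\Theta_2$, then
$r_2+\Re\big((\omega_2-\omega_1)\bar\xi\big)\leq|\omega_2+r_2\xi-\omega_1|\leq r_1$, whence
\[
|\omega_1+r_1\xi-\omega_2|\geq r_1-\Re\big((\omega_2-\omega_1)\bar\xi\big)\geq r_2
\]
and $\xi\in\Theta_1$. So $\rho\leq2$, and Theorem \ref{pos} applies.
\end{proof}

\noindent{\bf Remark.} {\it This contains the bound $1+\sqrt2$ of \cite[Section 5]{cg},
which had improved the bound of \cite{bbc}. The constant $2$ appears in
\cite{jin,ls,cg26}, and it is optimal for the annulus \cite{tsi}. The inclusion
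$\Theta_2\subset\Theta_1$ replaces the M\"obius maps, the von Neumann inequality and the
three cases used in \cite{cg,cg26}. Putinar and Tsikalas \cite{pt} prove the bound $2$ for
matrix-valued functions as well, using auxiliary reproducing kernel spaces and extending
the method of \cite{oai}. Our argument covers scalar functions only.}

\section{Example 2: a convex set with a disk removed}
\begin{theorem}\label{hole}
Let $C$ be a compact convex set containing $W(A)$, and let $r>0$. If
$w\big((A-\omega I)^{-1}\big)\leq1/r$, then $X=\{z\in C:|z-\omega|\geq r\}$ is
$4$-spectral for $A$.
\end{theorem}
\begin{proof}
The spectrum of an operator lies in the closure of its numerical range, so
$\Sp(A)\subset X$. Take an open convex polygon $P\supset C$ close to $C$. Then take $r'<r$
close to $r$, such that the circle $|z-\omega|=r'$ misses the vertices of $P$ and is
tangent to none of its sides. The set $\Omega=\{z\in P:|z-\omega|>r'\}$ contains $X$ and is
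bounded by finitely many segments and arcs, and its closure can be made to lie in any given
neighborhood of $X$. By Lemma \ref{ker}\,(a) and (d), we can take $\lambda=0$ on the
segments and $\lambda=-\frac1{\pi r'}$ on the arcs. The arcs have total length at most
$2\pi r'$, so $\rho\leq4$, and Theorem \ref{pos} applies.
\end{proof}

\noindent{\bf Remark.} {\it The constant $4$ is that of \cite{cg26}. It implies both bounds
of \cite[Section 6]{cg}: $3+2\sqrt3$ in general, and $3+\sqrt{10}$ for the annulus
$1/R\leq|z|\leq R$ when $w(A)\leq R$ and $w(A^{-1})\leq R$. For those two bounds, even
Theorem \ref{pos} can be avoided. With $\gamma(f)=-\int_{\partial\Omega}f\lambda\,ds$, the
Cauchy--Schwarz inequality gives
$\|S(f,A)+\gamma(f)I\|=\|\int_{\partial\Omega}fN\,ds\|\leq\rho\leq4$, and the remark in
section 3 already yields the constant $5$.}

\end{document}
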